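\documentclass{amsart}
\title[Mean curvature of mixed type surfaces]{A short proof that bounded mean curvature tends to zero where an analytic surface changes type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Exa}[Thm]{Example}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\R}{\boldsymbol{R}}
\newcommand{\HH}{\boldsymbol{H}}
\renewcommand{\phi}{\varphi}

\begin{document}
\begin{abstract}
Honda, Koiso, Kokubu, Umehara and Yamada proved that if a real analytic surface in a Lorentzian $3$-manifold has bounded mean curvature, then the mean curvature takes arbitrarily small values on both sides of every point of type change. We derive this in a few lines from the sign of the Lorentzian square of the mean curvature vector. We also show that analyticity is needed, and give a short construction for their existence theorem.
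\end{abstract}
\maketitle

\section{Introduction}

A connected surface in a Lorentzian $3$-manifold is of \emph{mixed type} when it has both space-like and time-like points. For a graph $t=\phi(x,y)$ in the Lorentz-Minkowski space $(\R^3_1;t,x,y)$, these are the points where
\begin{equation}\label{eq:B}
B:=1-\phi_x^2-\phi_y^2
\end{equation}
is positive and negative, respectively. At such points the mean curvature is
\begin{equation}\label{eq:A}
H=\frac{A}{2|B|^{3/2}},\qquad
A:=(\phi_x^2-1)\phi_{yy}-2\phi_x\phi_y\phi_{xy}+(\phi_y^2-1)\phi_{xx},
\end{equation}
so it usually blows up as $B$ tends to zero.

Nevertheless, there are many mixed type surfaces with $H=0$; see \cite{K}, \cite{G}, \cite{Kl} and \cite{F}. Honda, Koiso, Kokubu, Umehara and Yamada \cite{HKKUY} considered two questions about non-zero mean curvature:
\begin{itemize}
\item[(a)] \emph{Can a surface change type while $H$ is a non-zero constant?}
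\item[(b)] \emph{Can it change type while its mean curvature vector stays smooth and non-zero?}
\end{itemize}
Their main theorem \cite[Theorem 1.1]{HKKUY} answers (a) negatively for real analytic surfaces. The purpose of this note is to give a simpler proof of it, in the following form.

\begin{Thm}\label{thm:main}
Let $f:U\to(M^3,g)$ be a real analytic immersion of a domain $U\subset\R^2$ into a real analytic Lorentzian $3$-manifold, and let $U_+$ and $U_-$ be its sets of space-like and time-like points. Assume that the mean curvature $H$ is bounded on at least one of these two sets. Then every point $p\in U$ lying in $\overline{U_+}\cap\overline{U_-}$ is the limit of a sequence in $U_+$, and also of a sequence in $U_-$, along which $H$ tends to $0$.
\end{Thm}

The original statement assumes in addition that $M^3$ is oriented and that $H$ is bounded on both sets. To the best of our knowledge, the proof in \cite{HKKUY} is the only one in the literature; the later papers \cite{UY}, \cite{HST} and \cite{AHUY} quote the result from there. (Our description of \cite{HKKUY} follows its arXiv version.) That proof uses the vector product to write $H=\alpha/(2|\beta|^{3/2})$ with $\alpha,\beta$ analytic, and constructs an analytic curve from $U_+$ to $U_-$ by Fourier approximation. It then compares the vanishing orders $\ell$ and $m$ of $\alpha$ and $\beta$ on this curve: boundedness gives $2\ell\ge 3m$, and the inequality is strict because $m$ is odd.

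We keep the idea, due to \cite{HKKUY}, of restricting to a curve, and replace the rest by one observation. \emph{The mean curvature vector $\HH$ is time-like or zero on $U_+$, and space-like or zero on $U_-$. Since $g(\HH,\HH)$ is meromorphic along any line segment, it must pass through $0$ or $\infty$ on the way from $U_+$ to $U_-$.} This needs no formula for the normal vector, no approximation of curves, and no comparison of orders or parity argument. The proof is given in Section 2, together with an example showing that the theorem fails for $C^\infty$-surfaces.

Question (b) was answered affirmatively in \cite[Theorem 1.2]{HKKUY}, which we restate below. A zero of $B$ is called a \emph{non-degenerate point of type change} if $dB\neq0$ there.

\begin{Thm}\label{thm:existence}
There is a real analytic function $\phi:\R^2\to\R$ whose graph in $\R^3_1$ has the following properties:
\begin{enumerate}
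\item the set $\Sigma:=\{B=0\}$ is non-empty and consists of non-degenerate points of type change,
\item $H$ is bounded on $\R^2\setminus\Sigma$,
\item $\HH$ extends real analytically to $\R^2$ and has no zeros on $\Sigma$.
\end{enumerate}
\end{Thm}

Section 3, which is not needed for Theorem \ref{thm:main}, gives a short proof of this result as well.

\section{Behavior of the mean curvature vector along line segments}

Let $f:U\to(M^3,g)$ be a real analytic immersion, and let $\nabla$ be the Levi-Civita connection of $g$. In the coordinates $(u^1,u^2)$ of $U$, put
\[
f_i:=df(\partial/\partial u^i),\quad
f_{ij}:=\nabla_{\partial/\partial u^i}f_j,\quad
g_{ij}:=g(f_i,f_j),\quad
\beta:=\det(g_{ij}).
\]
All of these are real analytic on $U$, and $U_\pm=\{\pm\beta>0\}$. On $U_+\cup U_-$ the matrix $(g_{ij})$ has an inverse $(g^{ij})$, and the mean curvature vector is defined by
\begin{equation}\label{eq:HH}
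\HH:=\frac12\sum_{i,j}g^{ij}f_{ij}^\perp,
\qquad\text{where}\quad
X^\perp:=X-\sum_{k,l}g^{kl}g(X,f_k)f_l
\end{equation}
is the normal part of $X$. The mean curvature function satisfies $\HH=-H\nu$, where $\nu$ is a local unit normal field. (This sign agrees with \eqref{eq:A} and \cite{HKKUY}, but only $|H|$ matters below.)

\begin{Lemma}\label{lem:Q}
The function $Q:=g(\HH,\HH)$ equals $-H^2$ on $U_+$ and $H^2$ on $U_-$. Moreover, $\beta^4Q$ is the restriction of a real analytic function on $U$.
\end{Lemma}

\begin{proof}
The normal $\nu$ is time-like on $U_+$ and space-like on $U_-$, which gives the first claim. By Cramer's rule, each $\beta g^{ij}$ is real analytic on $U$. Hence so is $\beta^2\HH$ by \eqref{eq:HH}, and the second claim follows.
\end{proof}

Recall that a quotient of real analytic functions of one variable, with denominator not identically zero, has at each point either a finite limit or a pole, where its absolute value tends to $\infty$. (Factor out the leading terms of the two Taylor series.)

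\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $D\subset U$ be an open disc centered at $p$. Join a point of $D\cap U_+$ to a point of $D\cap U_-$ by a closed line segment $I\subset D$, and put $I_\pm:=I\cap U_\pm$. The analytic function $\beta|_I$ has only finitely many zeros, so the non-empty closed sets $\overline{I_+}$ and $\overline{I_-}$ cover $I$. As $I$ is connected, they have a common point $q$.

By Lemma \ref{lem:Q}, $Q|_I$ is a quotient of analytic functions. It is bounded on $I_+$ or on $I_-$, so $q$ is not a pole, and $Q|_I$ has a finite limit at $q$. Since $Q\le0$ on $I_+$ and $Q\ge0$ on $I_-$, this limit is $0$. Thus $H^2=|Q|$ takes arbitrarily small values both on $D\cap U_+$ and on $D\cap U_-$. Letting the radius of $D$ tend to $0$, we obtain the two sequences.
\end{proof}

This gives the answer to (a) found in \cite{HKKUY}.

\begin{Cor}\label{cor:cmc}
On a real analytic surface of mixed type, $|H|$ cannot be a non-zero constant.
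\end{Cor}

\begin{proof}
The surface is connected and analytic, so its light-like points form a nowhere dense set. Hence the closures of the space-like and time-like parts cover the surface, and so they meet. Apply Theorem \ref{thm:main} in a chart around a common point.
\end{proof}

\begin{Rem}
With $1/n$ in place of $1/2$ in \eqref{eq:HH}, and balls in place of discs, the same proofs apply to hypersurfaces in Lorentzian $(n+1)$-manifolds. For graphs in $\R^{n+1}_1$, Corollary \ref{cor:cmc} is known: it is attributed in \cite{AHUY} and \cite{HKKT} to Remark 2.2 of the published version of \cite{HKKUY}.
\end{Rem}

The next example shows that analyticity cannot be weakened to smoothness in Theorem \ref{thm:main}.

\begin{Exa}
Put $E(x):=e^{-1/x^2}$ for $x\ne0$, $E(0):=0$ and $\sigma:=\operatorname{sgn}x$. Consider the graph of the $C^\infty$-function
\[
\phi(x,y):=y+\sigma E^2y+E^3y^2 .
\]
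As $x\to0$, uniformly for $|y|<1$, the derivatives $\phi_x$, $\phi_{xx}$ and $\phi_{xy}$ are $O(x^{-6}E^2)$, while $\phi_y=1+\sigma E^2+O(E^3)$ and $\phi_{yy}=2E^3$. By \eqref{eq:B} and \eqref{eq:A},
\[
B=-2\sigma E^2+O(E^3),\qquad A=-2E^3+O(x^{-12}E^4),
\]
so $H\to-1/(2\sqrt2)$. For small $\delta>0$, the graph over $(-\delta,\delta)\times(-1,1)$ is therefore space-like for $x<0$ and time-like for $x>0$, and $|H|$ lies between two positive constants.
\end{Exa}

\section{Properties of a helicoidal graph which changes type}

The example in \cite{HKKUY} is obtained from Kobayashi's zero mean curvature graph $t=x\tanh y$ (see \cite{K}) by adding a term that vanishes to third order on the curves of type change. We deform the same surface, but preserve its invariance under screw motions, so that the computation involves only one variable. (See \cite{LD} for helicoidal surfaces in $\R^3_1$.)

\begin{proof}[Proof of Theorem \ref{thm:existence}]
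For $r\in\R$, put
\[
w:=1-r^2,\qquad \kappa:=(1+r^2)^{-3},\qquad k:=w^2\kappa,\qquad h(r):=\int_0^r k(s)\,ds,
\]
and define $f:\R^2\to\R^3_1$ by
\[
f(u,r):=\bigl(r\sinh u,\ r\cosh u,\ u+h(r)\bigr).
\]
Replacing $h$ by $0$ would give Kobayashi's graph. We have $|rk|\le|r|/(1+r^2)\le1/2$. So for fixed $x=r\cosh u$, the function $y=u+h(x/\cosh u)$ of $u$ has derivative $1-rk\tanh u\ge1/2$. Hence $(u,r)\mapsto(x,y)$ is a real analytic diffeomorphism of $\R^2$, and $f$ parametrizes the graph of a real analytic function $\phi$ on $\R^2$.

In the coordinates $(u,r)$, we have $g_{11}=w$, $g_{12}=k$ and $g_{22}=1+k^2$. Thus
\[
\beta=w-r^2k^2=wb,\qquad b:=1-r^2w^3\kappa^2\ge 1-\frac{r^2}{(1+r^2)^3}\ge\frac34 .
\]
The function $B$ is $\beta$ divided by the square of the Jacobian of $(u,r)\mapsto(x,y)$. Therefore $\Sigma=\{r=\pm1\}$, and $dB\ne0$ on $\Sigma$. This proves (1).

The nowhere vanishing vector field
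\[
N:=(\cosh u-rk\sinh u,\ \sinh u-rk\cosh u,\ r)
\]
is orthogonal to $f_u$ and $f_r$, and satisfies
\[
g(N,N)=-\beta,\quad g(f_{uu},N)=-r^2k,\quad g(f_{ur},N)=-1,\quad g(f_{rr},N)=rk'.
\]
Substituting $X^\perp=-g(X,N)N/\beta$ into \eqref{eq:HH}, we get
\[
\HH=-\frac{rwk'+2k-r^2k(1+k^2)}{2\beta^2}\,N=-\frac{a}{2b^2}\,N,
\]
where
\[
a:=(2-5r^2)\kappa+rw\kappa'-r^2w^4\kappa^3 .
\]
Since $a(\pm1)=-3/8$ and $b\ge3/4$, this proves (3). Finally,
\[
H^2=|g(\HH,\HH)|=\frac{|w|\,a^2}{4b^3}
\]
is a continuous function of $r$ alone. It tends to $0$ as $|r|\to\infty$, because $a=O(r^{-4})$. This proves (2).
\end{proof}

\end{document}
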